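\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Covering radius and long shadows]
{The covering radius of self-dual codes and Elkies' question on long shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-dual codes, shadows, covering radius, shorter Golay code}
\maketitle

\section{Introduction}

The shadow of a binary self-dual code $C$ of length $n$ is a distinguished coset of $C$, introduced by Conway and Sloane \cite{C-S}. Its minimum weight is $n/2-4k$ for an integer $k\ge0$, which we call the defect of $C$. Similarly, the shortest characteristic vectors of a positive definite unimodular lattice of rank $n$ have norm $n-8k$. The defect does not change if one adds to the code a summand $i_2=\{00,11\}$, or to the lattice a summand $\Z$. We call codes and lattices without such summands reduced.

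Elkies \cite{E1}, \cite{E2} proved that only $i_2^{n/2}$ and $\Z^n$ have defect $0$, and he listed the reduced codes and lattices of defect $1$. The largest are the shorter Golay code $g_{22}$, of length $22$, and the shorter Leech lattice, of rank $23$. He asked the following, together with the corresponding question for lattices.

\begin{ques}\label{question}\cite{E2}
Is there for every $k$ a bound on the length of a reduced binary self-dual code of defect at most $k$?
\end{ques}

Write $n_k$ for the best bound, and $N_k$ for its analogue for lattices; one has $n_k\le N_k$. Gaulter \cite{G1} proved that $N_2$ and $N_3$ are finite, and in \cite{G2} he obtained $N_2\le89$. More is known in defect $2$ under an additional hypothesis: lattices without roots have rank at most $46$ \cite{N-V}, and codes of minimum distance $6$ have length at most $44$ \cite{B-G}. These papers work with theta series and weight enumerators. The numbers $n_k$ and $N_k$ have recently reappeared in the study of isomorphism problems for self-dual codes and lattices \cite{B-F}. I know of no published determination of $n_k$ for any $k\ge2$.

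In this paper we show that $n_k=22k$ for all $k$, and that the sum of $k$ copies of $g_{22}$ is the only code attaining this length. The result has nothing to do with the special properties of the shadow. We prove that \emph{every} coset of a reduced self-dual code contains a word of weight at most $7n/22$, and that the covering radius equals $7n/22$ only for sums of shorter Golay codes.

This should be compared with the classical bounds on the covering radius. Delsarte's bound \cite{D} gives $n/4$ for doubly even self-dual codes, but only $n/2-2$ for reduced self-dual codes in general. The bound of Helleseth, Kl\o ve and Mykkeltveit \cite{H-K-M} gives $(n-\sqrt n)/2$.

The proof is combinatorial. Let $s$ be a word of least weight in its coset, and let $D$ be the subcode of words disjoint from $s$. Self-duality shows that $D$ uses every coordinate outside the support of $s$. On the other hand $C$ contains the all-ones word, and this prevents $D$ from having words of large weight. Averaging over $D$, as is done over the whole code in \cite{H-K-M}, already gives $\wt(s)\le n/3$.

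For the exact constant we need a word of $D$ whose weight exceeds the average by an amount linear in $n$. It is supplied by an independent flat in the matroid of $D$, a device used in \cite{CGJKR} for systems of linear equations over $\F_2$. A large enough flat exists by a Tur\'an-type theorem of Nelson and Norin \cite{N-N}. In the case of equality $D$ is a sum of simplex codes of length $15$, and we show that this decomposition extends to $C$.

In the last section we solve the same problem for self-dual codes over the Kleinian four group, where H\"ohn \cite{H} had treated the defects $0$ and $1$. We do not determine $N_k$: among lattices, our bound applies to those with an orthogonal frame of roots.

\section{Background material}

Up to the last section, codes are binary and linear. We do not distinguish between codes which differ by a permutation of the coordinates.

\begin{nota}
For a finite set $I$ and $x\in\F_2^I$ we write $\wt(x)$ for the size of the support of $x$. For $J\subset I$ we write $x|_J$ for the restriction of $x$ to $J$ and $\one_J$ for the word with support $J$, and we regard $\F_2^J$ as a subspace of $\F_2^I$. We put $\one:=\one_I$. The dual $C^\perp$ of a code $C\subset \F_2^I$ is taken with respect to $x\cdot y=\sum x_iy_i$. The linear span of a set $A$ is denoted by $\gen A$.

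If $C^\perp\subset C$, then all words of $C^\perp$ have even weight, and so $\one\in C$. A word of weight $2$ in a self-dual code spans a direct summand $i_2$. Thus a self-dual code is reduced if and only if it has no word of weight $2$.
\end{nota}

\subsection{Cosets and shadows}

\begin{defn}
A \emph{leader} of a coset of $C$ is a word of least weight in that coset. The \emph{covering radius} $R(C)$ is the largest weight of a leader.

If $C$ is self-dual, then $c\mapsto\wt(c)/2 \bmod 2$ is a linear form on $C$. The \emph{shadow} of $C$ is the coset
$$\{s\mid s\cdot c\equiv \wt(c)/2 \bmod 2\ \text{ for all } c\in C\}.$$
We denote its minimum weight by $\sigma(C)$. The \emph{defect} of $C$ is $(n-2\sigma(C))/8$, where $n$ is the length of $C$.
\end{defn}

The defect is a nonnegative integer (see \cite{C-S}, \cite{E2}). By definition $\sigma(C)\le R(C)$. The covering radius, $\sigma$ and the defect are additive for direct sums.

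\subsection{The shorter Golay code}

The code $g_{22}$ is obtained from the words of the extended Golay code that begin with $00$ or $11$ by deleting these two coordinates. Its shadow is obtained in the same way from the words beginning with $01$ or $10$. So $\sigma(g_{22})=7$, and $g_{22}$ has defect $1$. We will use the following characterization.

\begin{thm}\label{golay}\cite{P-S}
The only self-dual code of length $22$ without words of weight $2$ or $4$ is $g_{22}$.
\end{thm}

\subsection{Claws}

\begin{defn} (see \cite{N-N})
Let $P$ be a finite set of nonzero vectors in a vector space over $\F_2$. A \emph{claw} of $P$ is a linearly independent subset $A\subset P$ with $\gen A\cap P=A$. A claw is \emph{maximal} if it is not contained in a larger one. We denote by $\alpha(P)$ the largest size of a claw of $P$.
\end{defn}

\section{Main Theorem}

The bound holds more generally for codes which contain their dual, and we state it in this form.

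\begin{thm}\label{mainthm}
Let $C$ be a binary code of length $n\ge1$ and dimension $\kappa$. Assume that $C^\perp\subset C$ and that $C^\perp$ has no word of weight $2$. Then
$$R(C)\le\frac{25n-8\kappa}{66}\le\frac{7n}{22}.$$
Furthermore $R(C)=7n/22$ if and only if $C$ is a direct sum of copies of $g_{22}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The second inequality just says that $\kappa\ge n/2$.
\item As $R(i_2)=1$, it follows that any self-dual code of length $n$ with exactly $a$ words of weight $2$ has covering radius at most $(7n+8a)/22$.
\item The proof is constructive: a codeword within distance $7n/22$ of a given word can be found in polynomial time (see remark \ref{algorithm}).
\end{enumerate}
\end{rem}

Applying the theorem to the shadow, we get the answer to question \ref{question}.

\begin{thm}\label{shadow}
Let $k\ge1$.
\begin{enumerate}
\item A reduced binary self-dual code of defect at most $k$ has length at most $22k$, with equality if and only if it is $g_{22}^{\,k}$. In particular $n_k=22k$.
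\item Let $L$ be a positive definite unimodular lattice of rank $n$ which contains $n$ pairwise orthogonal vectors of norm $2$, no vector of norm $1$, and no characteristic vector of norm less than $n-8k$. Then $n\le22k$, and equality holds for exactly one lattice up to isometry.
\end{enumerate}
\end{thm}

\begin{proof}[Proof (of theorem \ref{shadow} from theorem \ref{mainthm})]
(1) For such a code $C$ of length $n$ we have
$$n/2-4k\le\sigma(C)\le R(C)\le 7n/22,$$
which gives $n\le22k$. If $n=22k$, then $R(C)=7n/22$, so $C=g_{22}^{\,k}$. Conversely this code is reduced and has defect $k$.

(2) Let $a_1,\dots,a_n$ be the orthogonal vectors. Since $L$ lies between $\bigoplus\Z a_i$ and its dual, there is a code $C$ with
$$L=\Big\{\tfrac12\sum x_ia_i\Bigm| x\in\Z^n,\ x\bmod2\in C\Big\}.$$
The dual lattice corresponds to $C^\perp$, so $C$ is self-dual. It is reduced because $L$ has no vector of norm $1$. A characteristic vector has even inner product with each $a_i$, so it is of the form $w=\sum y_ia_i$ with $y\in\Z^n$. For $v=\frac12\sum x_ia_i\in L$ we have $(w,v)=\sum x_iy_i$ and $(v,v)\equiv\wt(x\bmod 2)/2$ modulo $2$. Hence $w$ is characteristic exactly when $y\bmod 2$ lies in the shadow, and the least norm of a characteristic vector is $2\sigma(C)$. Now apply (1). The same computation shows that the lattice defined by $g_{22}^{\,k}$ satisfies the hypotheses.
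\end{proof}

\section{Proof of the main theorem}

The argument has four steps. First we attach to a leader a subcode $D$ and bound its weights from above. Next we bound the largest weight of $D$ from below in terms of claws. Then we estimate the size of the largest claw, which gives the inequality. Finally, in the case of equality, we lift a decomposition of $D$ to a decomposition of $C$.

Throughout this section $C$ is as in theorem \ref{mainthm}, and $s$ is a leader of weight $t=R(C)$. Let $T$ be the support of $s$ and $N$ its complement. We put $D:=C\cap\F_2^N$.

\begin{lem}\label{leader}
\begin{enumerate}
\item For all $c\in C$ we have $\wt(c|_T)\le\wt(c|_N)$.
\item $\dim D=\kappa-t$.
\item $N$ is not empty, and no coordinate in $N$ vanishes identically on $D$.
\item For all $d\in D$ we have $\wt(d)\le n-2t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $t\le\wt(s+c)=t-\wt(c|_T)+\wt(c|_N)$.

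(2) By (1) the code $C^\perp\subset C$ has no nonzero word with support in $T$. So the restriction $C\to\F_2^T$ is surjective. Its kernel is $D$.

(3) Applying (1) to $\one$ shows $N\ne\emptyset$. Suppose that the coordinate $j\in N$ vanishes on $D$. Then $\one_{\{j\}}$ lies in $D^\perp=C^\perp+\F_2^T$, so there is a word $c\in C^\perp$ with $\wt(c|_N)=1$. As $c\in C$, (1) gives $1\le\wt(c)\le2$. But the weights of $C^\perp$ are even and different from $2$.

(4) Applying (1) to $\one+d$ gives $t\le(n-t)-\wt(d)$.
\end{proof}

For $j\in N$ let $\lambda_j\in D^*$ be the linear form $d\mapsto d_j$, and let $P:=\{\lambda_j\mid j\in N\}$. This is a nonempty set of nonzero vectors spanning $D^*$, and $|P|\le n-t$.

\begin{lem}\label{average}
$\alpha(P)\le n-3t$.
\end{lem}

\begin{proof}
Let $A$ be a claw of $P$. Since $A$ is linearly independent, the set
$$\{d\in D\mid\lambda(d)=1\text{ for all }\lambda\in A\}$$
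is a nonempty affine subspace. Choose $d$ in it uniformly at random. If $\lambda_j\in A$, then $d_j=1$. Otherwise $\lambda_j\notin\gen A$, and $d_j=1$ with probability $1/2$. So the expected weight of $d$ is at least $(n-t+|A|)/2$. By lemma \ref{leader}(4) this number is at most $n-2t$.
\end{proof}

The next lemma is a consequence of \cite[Theorem 1.1]{N-N}, which treats arbitrary matroids. We include a proof of the binary case that we need. The recursion, and the comparison of two claws in the case of equality, are those of Nelson and Norin.

\begin{lem}\label{turan}
Let $P$ be a set of nonzero vectors spanning an $\F_2$-vector space $V$ of dimension $m\ge1$, and let $\alpha=\alpha(P)$. Then
$$|P|\ge16m-49\alpha.$$
If equality holds, then $V=V_1\oplus\dots\oplus V_\alpha$ with $\dim V_i\in\{4,5\}$, and $P$ is the union of the sets $V_i\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $A$ be a maximal claw of $P$, and let $P'$ be the image of $P\setminus A$ in $V/\gen A$. It consists of nonzero vectors and spans this quotient. We note two facts.

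(a) \emph{Every element of $P'$ has at least two preimages in $P$.} If $p$ were the only one, then $A\cup\{p\}$ would be a claw.

(b) \emph{If $B'$ is a claw of $P'$ and $B\subset P$ consists of one preimage of each element of $B'$, then $B$ is a claw of $P$.} Indeed $B$ is independent. A sum of two or more elements of $B$ has an image which is nonzero and not in $P'$, so this sum is not in $P$.

Put $P_1:=P$. Given $P_i$, choose a maximal claw $A_i$ of $P_i$ and put $P_{i+1}:=P_i'$. After finitely many steps $P_i$ and $A_i$ are empty, and $\sum_i|A_i|=m$. By (b) we have $|A_i|\le\alpha$, and by (a) we have $|P_i|\ge|A_i|+2|P_{i+1}|$. Therefore
\begin{align*}
|P|\ \ge\ |A_1|+2|P_2|\ \ge\ \sum_{i\ge1}2^{i-1}|A_i|
&=16m-\sum_{i\ge1}(16-2^{i-1})|A_i|\\
&\ge16m-(15+14+12+8)\alpha .
\end{align*}
This is the inequality.

Now assume that equality holds. Then it holds at each step above, for every choice of the $A_i$. So for every maximal claw $A$ of $P$ the following are true:
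\begin{enumerate}
\item[(i)] $A$ and all maximal claws of $P'$ have exactly $\alpha$ elements;
\item[(ii)] every element of $P'$ has exactly two preimages in $P$.
\end{enumerate}
For $p,q\in P$ write $p\sim q$ if $p+q\in P\cup\{0\}$.

We first show that $\sim$ is an equivalence relation. If not, there are $a\sim p\sim a'$ with $a\not\sim a'$, and these three vectors are distinct. Then $\{a,a'\}$ is a claw; extend it to a maximal claw $A$. If $p$ were in $\gen A$, the dependent vectors $a,p,p+a$ would all lie in $A$. So $p,\ p+a,\ p+a'$ are three preimages of one element of $P'$, contradicting (ii). If $p\sim q$ and $p\ne q$, then also $p+q\sim p$. Hence each equivalence class is the set of nonzero vectors of a subspace.

Next fix a maximal claw $A$. Its elements are pairwise inequivalent. We show that every $p\in P\setminus A$ is equivalent to one of them. Extend the image of $p$ to a maximal claw of $P'$ and lift this to a set $B\subset P$ containing $p$. Then $A\cup B$ is independent. By (b) and (i), $B$ is a claw with $\alpha$ elements, and hence a maximal one. By (ii), for each $b\in B$ there is a unique nonzero $v_b\in\gen A$ with $b+v_b\in P$, and
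$$P\cap\gen{A\cup B}=A\cup B\cup\{b+v_b\mid b\in B\}.$$
Let $a\in A$. By (ii) applied to $B$, some element of $P$ other than $a$ is congruent to $a$ modulo $\gen B$. It lies in the set just displayed, and by independence it can only be $b+v_b$ with $v_b=a$. So every element of $A$ occurs among the $v_b$. Since $|A|=|B|$, all $v_b$ lie in $A$. In particular $p\sim v_p\in A$.

Thus there are exactly $\alpha$ equivalence classes $V_i\setminus\{0\}$. Let $r_i=\dim V_i$; then $\sum r_i\ge m$. For every integer $r\ge1$ we have $2^r-1\ge16r-49$, with equality only for $r=4,5$. So
$$16m-49\alpha=|P|=\sum_i(2^{r_i}-1)\ge16\sum_ir_i-49\alpha .$$
This forces $\sum r_i=m$ and $r_i\in\{4,5\}$.
\end{proof}

\begin{lem}\label{bound}
We have $66t\le25n-8\kappa$. If $t=7n/22$, then $C$ is self-dual, $n=22k$ and $t=7k$ for an integer $k$, the $\lambda_j$ are distinct, and
$$D^*=V_1\oplus\dots\oplus V_k,\qquad \dim V_i=4,\qquad P=\bigcup_i\,(V_i\setminus\{0\}).$$
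\end{lem}

\begin{proof}
Lemmas \ref{leader}, \ref{average} and \ref{turan} give
\begin{equation}\tag{$*$}
n-t\ \ge\ |P|\ \ge\ 16(\kappa-t)-49\,\alpha(P)\ \ge\ 16(\kappa-t)-49(n-3t),
\end{equation}
that is $132t\le50n-16\kappa$.

Let $t=7n/22$. Then $n=22k$ and $t=7k$ with $k$ an integer. Since $\kappa\ge n/2$, we must have $\kappa=11k$ and equality throughout $(*)$. So $|P|=|N|=15k$, $\alpha(P)=k$ and $\dim D=4k$. Lemma \ref{turan} splits $D^*$ into $k$ summands of dimension $4$ or $5$. As the total dimension is $4k$, they all have dimension $4$.
\end{proof}

This proves the inequality of theorem \ref{mainthm}. Together with $\sigma(g_{22}^{\,k})=7k$ it also shows $R(g_{22}^{\,k})=7k$. The next lemma completes the proof.

\begin{lem}\label{split}
If $t=7n/22$, then $C=g_{22}^{\,k}$.
\end{lem}

\begin{proof}
By lemma \ref{bound} we can identify $N$ with the disjoint union of the sets $N_i=V_i\setminus\{0\}$. Then $D=\bigoplus D_i$, where $D_i\subset\F_2^{N_i}$ is the simplex code of linear functions on $V_i$. We view $N_i$ as a projective $3$-space. The supports of the nonzero words of $D_i$ are the complements of the planes, and a plane has $7$ points. The dual of $D_i$ in $\F_2^{N_i}$ is the Hamming code $H_i$. It has dimension $11$, contains $D_i$ and $\one_{N_i}$, and is spanned by the words $\one_\ell$ for the lines $\ell\subset N_i$.

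Restriction to $N$ is injective on $C$ by lemma \ref{leader}(1). Its image is orthogonal to $D$ and has dimension $11k$, so it is $H:=\bigoplus H_i$. Hence there is a linear map $u:H\to\F_2^T$ with kernel $D$ such that
$$C=\{u(x)+x\mid x\in H\}.$$
Since $\one\in C$ we have $u(\one_N)=\one_T$. Lemma \ref{leader}(1) now says
\begin{equation}\tag{$**$}
\wt(u(x))\le\wt(x+d)\qquad\text{for all }x\in H,\ d\in D.
\end{equation}

Let $T_i$ be the support of $u(\one_{N_i})$. Modulo $D_i$ the word $\one_{N_i}$ equals $\one_\pi$ for any plane $\pi\subset N_i$, so $|T_i|\le7$ by $(**)$. On the other hand $\sum_i\one_{T_i}=\one_T$ has weight $7k$. Therefore the $T_i$ form a partition of $T$ into sets of size $7$.

Let $\ell\subset N_i$ be a line and $\pi$ a plane containing it. Modulo $D_i$ the word $\one_{N_i}+\one_\ell$ equals $\one_{\pi\setminus\ell}$. So $(**)$ gives
$$\wt(u(\one_\ell))\le3,\qquad \wt(\one_{T_i}+u(\one_\ell))\le4.$$
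As $|T_i|=7$, it follows that $u(\one_\ell)$ has weight exactly $3$ and support in $T_i$. The lines span $H_i$, so $u(H_i)\subset\F_2^{T_i}$. Thus $C$ is the direct sum of the codes
$$C_i:=\{u(x)+x\mid x\in H_i\}\subset\F_2^{T_i\cup N_i},$$
which are self-dual of length $22$.

Finally let $x\in H_i$ be nonzero with $\wt(u(x)+x)\le4$. Then $\wt(x)$ is $3$ or $4$. In the first case $x=\one_\ell$ for a line $\ell$, and $u(x)+x$ has weight $6$. In the second case $u(x)=0$, so $x\in D_i$ and $\wt(x)=8$. Both are contradictions. By theorem \ref{golay} we get $C_i=g_{22}$.
\end{proof}

\begin{rem}\label{algorithm}
Let $s$ be an arbitrary word of weight $t>7n/22$, and define $T$, $N$ and $D$ as before. The proof finds a lighter word in $s+C$ in polynomial time. If $C$ has a nonzero word supported in $T$, or $C^\perp$ has a word with exactly one nonzero coordinate in $N$, we find it by linear algebra and add it to $s$. Otherwise statements (2) and (3) of lemma \ref{leader} hold. We then choose the maximal claws $A_i$ of lemma \ref{turan} greedily and lift the largest one to a claw $A$ of $P$. It satisfies $49|A|\ge16(\kappa-t)-(n-t)$, and hence $|A|>n-3t$. The method of conditional expectations, applied to the average in lemma \ref{average}, yields $d\in D$ with $\wt(d)>n-2t$. Then $\wt(s+\one+d)<t$.
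\end{rem}

\section{Kleinian codes and possible generalizations}

Let $K=\F_2^2$, with its nondegenerate alternating form $(\ ,\ )$. A self-dual Kleinian code of length $n$ is a subgroup of $K^n$ which equals its orthogonal complement (see \cite{H}). These are the additive self-dual codes over $\F_4$ of quantum coding theory. The weight of a word is its number of nonzero entries. We identify codes which differ by a permutation of the coordinates and by automorphisms of $K$ in each coordinate.

The shadow of such a code $C$ is the coset of all $s$ with $(s,c)\equiv\wt(c)\bmod2$ for all $c\in C$. Its minimum weight has the form $n-2k$. By \cite{H} there is a unique self-dual code of length $5$ without words of weight $1$ or $2$, the shorter hexacode, and its shadow has minimum weight $3$.

\begin{thm}\label{klein}
A self-dual Kleinian code $C$ of length $n\ge1$ without words of weight $1$ has covering radius at most $3n/5$, with equality if and only if it is a direct sum of shorter hexacodes. In particular, if its shadow has minimum weight $n-2k$, then $n\le5k$, with equality only for the sum of $k$ shorter hexacodes.
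\end{thm}

\begin{proof}
Let $s$ be a leader of weight $t$, with support $T$ and set of zeros $N$. Let $E$ be the group of words $e$ with $e_i\in\{0,s_i\}$ for all $i$. Since $s$ is a leader, $C\cap E=0$. So
$$D=D(s):=\{c\in C\mid c_i\in\{0,s_i\}\text{ for all }i\in T\}=(C+E)^\perp$$
has dimension $n-t$ over $\F_2$.

No coordinate $i\in T$ vanishes on $D$. Otherwise $C+E$ would contain all words supported at $i$. Then there would be a word $c\in C$ with $c_i\notin\{0,s_i\}$ and $c_j\in\{0,s_j\}$ for all $j\ne i$. As $\wt(c)\ge2$, this would give $\wt(s+c)<t$.

For uniformly random $d\in D$, the word $s+d$ therefore vanishes at each $i\in T$ with probability $1/2$. It vanishes at each $j\in N$ with probability at least $1/4$. Thus $t\le t/2+3(n-t)/4$, that is $t\le3n/5$. Sums of shorter hexacodes attain this bound by means of their shadows.

Now let $n=5k$ and $t=3k$. Then $\dim D=2k$, every word $s+d$ with $d\in D$ is a leader, and $D$ projects onto $K$ at each $j\in N$.

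\smallskip\noindent\emph{Claim:} The coordinates are partitioned into $k$ blocks $B$ with $|B\cap T|=3$ and $|B\cap N|=2$, such that $D(s)$ is the sum of two-dimensional codes $D_B(s)\subset K^B$. The supports of the three nonzero words of $D_B(s)$ are the sets $B\setminus\{i\}$ with $i\in B\cap T$.

\smallskip
For $i\in T$ define $\lambda_i\in D^*$ by $d_i=\lambda_i(d)s_i$. For $j\in N$ and $0\ne y\in K$ put $\mu_{j,y}(d):=(d_j,y)$. For fixed $j$ these are three distinct forms with sum zero. We have
$$\wt(s+d)=3k+\frac12\sum_{i\in T}(-1)^{\lambda_i(d)}-\frac14\sum_{j,y}(-1)^{\mu_{j,y}(d)},$$
and the left hand side is always $3k$. By linear independence of characters, the $6k$ forms $\mu_{j,y}$ can be grouped into pairs indexed by $T$, with both members of the $i$-th pair equal to $\lambda_i$. This defines a loopless $3$-regular multigraph with vertex set $N$ and edge set $T$. The map $d\mapsto(\lambda_i(d))_{i\in T}$ embeds $D$ into its cycle space. If there are $r$ components, the cycle space has dimension $3k-2k+r$, so $r\ge k$. But each component has at least two vertices. Hence $r=k$, each component consists of two vertices joined by three edges, and $D$ is the whole cycle space. This proves the claim.

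If $s'=s+d$ with $d\in D_B(s)$, then the claim applies to $s'$ too, and it gives the same blocks. Indeed, for $B'\ne B$ the three nonzero words of $D_{B'}(s)$ lie in $D(s')$. They have weight $4$ and overlapping supports, so the union $B'$ of these supports is a block for $s'$.

Fix a block, say $B=\{1,\dots,5\}$ with $B\cap T=\{1,2,3\}$, and put $C_B:=C\cap K^B$. We show that $C_B$ projects onto $K^{\{1,2\}}$. The image of $D_B(s)$ is $\gen{s_1}\times\gen{s_2}$. Choose $s'\in s+D_B(s)$ vanishing at $1$ and $3$. Then $s'_2=s_2$, so $D_B(s')$ contains a word $c$ with $c_1\notin\gen{s_1}$ and $c_2\in\gen{s_2}$. The same holds with $1$ and $2$ exchanged, and surjectivity follows. In particular any word can be brought to weight at most $3$ on $B$ by adding an element of $C_B$.

As $C_B$ is self-orthogonal, its dimension is $4$ or $5$. Suppose that it is $4$. Then no nonzero word of $C_B$ vanishes at both $1$ and $2$. The projection of $C$ to $K^B$ is the orthogonal complement of $C_B$ in $K^B$, so together with $K^{\{1,2\}}$ it spans $K^B$. We can therefore add a codeword to $s$ to get weight at most $2$ on $B$, and afterwards reduce the weight on each other block to at most $3$. This contradicts $t=3k$. So all $C_B$ have dimension $5$, and $C=\bigoplus C_B$.

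Call a pair in $B$ good if it is the set of zeros in $B$ of a leader of $s+C$ with the same blocks as $s$. By the claim, every pair in $B$ disjoint from a good pair is good. The Petersen graph is connected, so all ten pairs are good. A codeword whose support is a good pair would lie in some $D(s')$, which has minimum weight $4$. Hence $C_B$ has no word of weight $2$, and it is the shorter hexacode.

The last statement follows from $n-2k\le3n/5$.
\end{proof}

Our arguments depend on the presence of coordinates, and I do not know how to carry them over to a lattice without a frame of roots. Sums of shorter Leech lattices show $N_k\ge23k$. The shorter hexacode, the shorter Golay code and the shorter Leech lattice correspond to one another under the analogy described in \cite{H}. Theorems \ref{shadow} and \ref{klein} therefore support the natural guess for lattices.

\begin{conj}
A reduced positive definite unimodular lattice of defect $k$ has rank at most $23k$, with equality only for the sum of $k$ shorter Leech lattices.
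\end{conj}

\end{document}
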